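# A short proof of the crossing-speed asymptotics among Bernoulli obstacles on ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosygina determined the asymptotics of the quenched and annealed crossing speeds of a random walk among sparse or spiky Bernoulli obstacles on ℤ. We deduce all four of her asymptotics, with their uniformity, from two explicit two-sided bounds. The quenched bound comes from counting visits to each site. The annealed bound comes from lengthening one gap between obstacles by one site and applying the ratio test. A separate final section finds the exact prefactor of the annealed speed.

## 1. Results

Let $V(x)$, $x\in\mathbb Z$, be i.i.d. under $\mathbb P$, equal to $M>0$ with probability $p>0$ and to $0$ otherwise. Sites with $V(x)=M$ are *obstacles*. A walk at $x$ is killed with probability $1-e^{-V(x)}$, and otherwise steps to a uniformly chosen neighbour. Write $P_x$ for its law from $x$ in the environment $V$, and $\tau_y$ for its hitting time of $y$. For $y\ge1$ put
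$$Z_y=P_0(\tau_y<\infty),\qquad T_y=E_0(\tau_y\mid\tau_y<\infty),\qquad \langle f\rangle_y=\frac{\mathbb E[fZ_y]}{\mathbb E[Z_y]} .$$
The quenched mean crossing time is $T_y$, and the annealed one is $\langle T_y\rangle_y$. The speeds are defined by
$$\frac1{v^{\rm que}}=\lim_{y\to\infty}\frac{T_y}{y}\quad(\mathbb P\text{-a.s.}),\qquad \frac1{v^{\rm ann}}=\lim_{y\to\infty}\frac{\langle T_y\rangle_y}{y}.$$
The first limit exists and is deterministic by the ergodic theorem, since the strong Markov property gives $T_y(V)=\sum_{k=0}^{y-1}T_1(V(k+\cdot))$. For $0<p<1$, the second limit exists and is finite by Kosygina and Mountford [2, Theorem 1.2]. This fact is needed even to state the results, and it is the only non-textbook fact we use.

The best previous result is the following.

**Theorem (Kosygina [1, Theorems 1.1 and 1.2]).** *As $p\to0$, uniformly in $M\ge M_0$ for each $M_0>0$,*
$$v^{\rm que}\sim\frac{3p}2,\qquad -\log v^{\rm ann}\sim\frac{2(e^M-1)}p .$$
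*As $M\to\infty$, locally uniformly in $p\in(0,1]$ and in $p\in(0,1)$ respectively,*
$$v^{\rm que}\sim\frac{3p}{2-p+2p^2},\qquad -\log v^{\rm ann}\sim\frac{2(1-p)e^M}p .$$

I know of no proof other than the one in [1]. Its annealed part first reduces, using [2], to walks that never return to the origin. It then builds tilted laws for the gaps by sub- and superadditivity, compares them stochastically with product laws, and applies Cramér's theorem and a stretched-exponential large deviation bound.

**What is new.** The proof below needs none of these steps, treats both regimes at once, and gives a stronger, non-asymptotic statement. Throughout,
$$a=2(e^M-1),\qquad b=\frac2a=\frac1{e^M-1},\qquad K=\frac{a(1-p)}p .$$

**Theorem 1.** *For every $M>0$,*
$$0\le\frac1{v^{\rm que}}-\frac{2-p+2p^2}{3p}\le b\qquad(0<p\le1),\tag{1}$$
$$\frac13\,e^{K}\le\frac1{v^{\rm ann}}\le\frac43\,e^{K+2b}\qquad(0<p<1).\tag{2}$$

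This implies Kosygina's theorem. The number $b$ is bounded for $M\ge M_0$ and tends to $0$ as $M\to\infty$. The main term in (1) is at least $1$ and is asymptotic to $2/(3p)$ as $p\to0$, which gives both quenched claims. By (2),
$$|-\log v^{\rm ann}-K|\le\log3+2b.$$
In both regimes $K\to\infty$ with the stated uniformity, and $K$ differs from her two expressions only by the factors $1-p$ and $1-e^{-M}$ respectively.

Coding the environment by its gaps, and comparing the crossing time with the sum of the squared gaps, are ideas from [1]. So is the heuristic that the equation $\sum_r s^r/r=K$ governs the annealed problem. Formula (3) below is the usual Doob transform, and (4) is the usual transfer recursion for point scatterers (see, for example, [3]). No lemma of [1] is used.

## 2. The crossing time in a fixed environment

Let $x_1<\dots<x_{n-1}$ be the obstacles in $(0,y)$, and put $x_0=0$ and $x_n=y$. The *gaps* $r_i=x_i-x_{i-1}$ form a vector $\mathbf r=(r_1,\dots,r_n)$ with $|\mathbf r|:=\sum_i r_i=y$.

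To control the negative half-line, let $-\ell$ be the largest negative obstacle, and set
$$\Lambda=1+\sum_{k\ge1}e^{-V(-1)-\dots-V(-k)} .$$
Then $\ell\le\Lambda$. All moments of $\Lambda$ are finite by Minkowski's inequality, since the $L^q$ norms of the summands decay geometrically.

**Lemma.**
$$0\le T_y-\frac13\sum_{i=1}^n(r_i^2+2)\le by+(2\ell+b)(r_1+\Lambda).$$

*Proof.* Let $h(x)=P_x(\tau_y<\infty)$, with $h(y)=1$. Let $G(x',x)$ be the mean number of visits to $x$ before $\tau_y$ under $P_{x'}$. For $0\le x<y$ the walk must pass through $x$ to reach $y$, so $G(0,x)=G(x,x)h(0)/h(x)$. By the Markov property,
$$T_y=\sum_{x<y}G(0,x)\frac{h(x)}{h(0)}=\sum_{0\le x<y}G(x,x)+\sum_{x<0}G(0,x)\,P_x(\tau_0<\infty).\tag{3}$$

Let $\mathcal O$ consist of all obstacles together with $y$. Define $G_0$ like $G$, but count only visits up to and including the first time $t\ge0$ at which the walk is in $\mathcal O$. We claim that
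$$G_0\le G\le G_0+b .$$
Indeed, the mean number of times the walk leaves an obstacle alive is at most $\sum_{k\ge1}e^{-kM}=b$. After each such departure it is a simple random walk until it next meets $\mathcal O$, which happens at the latest when it returns to the same obstacle. An excursion of simple random walk, counting its end but not its start, visits each site once on average. This proves the claim.

If $x$ is an obstacle, then $G_0(x,x)=1$. Otherwise let $x-j$ and $x+k$ be the nearest points of $\mathcal O$ on either side. By gambler's ruin,
$$G_0(x,x)=\Big(\frac1{2j}+\frac1{2k}\Big)^{-1}=\frac{2jk}{j+k}.$$
So if $x_{i-1}$ is an obstacle,
$$\sum_{x_{i-1}\le x<x_i}G_0(x,x)=1+\sum_{j=1}^{r_i-1}\frac{2j(r_i-j)}{r_i}=\frac{r_i^2+2}3 .$$
If $x_0=0$ is not an obstacle, the left endpoint moves to $-\ell$. This increases each of the $r_1$ terms of the first gap by an amount in $[0,2\ell]$.

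Finally, let $x<0$. Then $G_0(0,x)\le2\ell$, because it vanishes for $x<-\ell$ and is at most $G_0(x,x)$ otherwise. Also $P_x(\tau_0<\infty)\le e^{-V(x)-\dots-V(-1)}$. So the last sum in (3) is at most $(2\ell+b)\Lambda$. ∎

**Proof of (1).** Under $\mathbb P$ the gaps are the first $n$ terms of an i.i.d. geometric sequence, with the last one cut off at $y$. This geometric law has second moment $(2-p)/p^2$. Almost surely $n/y\to p$ and $r_1$ is eventually constant. By the law of large numbers,
$$\frac1{3y}\sum_{i=1}^n(r_i^2+2)\longrightarrow\frac p3\Big(\frac{2-p}{p^2}+2\Big)=\frac{2-p+2p^2}{3p}.$$
Now divide the Lemma by $y$. ∎

## 3. The annealed speed

We now prove (2). Fix $0<p<1$. The letters $c,C$ denote positive finite constants that depend only on $p$ and $M$. They will not appear in the final bounds. In view of the Lemma, the quantity to estimate is
$$\sigma_y=\frac1y\Big\langle\sum_i r_i^2\Big\rangle_y .$$

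### Step 1. The law of the gaps

The function $u=h/h(0)$ satisfies
$$u(x+1)-2u(x)+u(x-1)=2(e^{V(x)}-1)\,u(x),\qquad x<y.$$
So $u$ is linear on each gap, and its slope increases by $au(x)$ at an obstacle $x$. Let $u_i=u(x_i)$, and let $d_i$ be the slope on the $i$-th gap. Then $Z_y=1/u_n$, and
$$u_0=1,\quad d_1=\kappa,\qquad u_i=u_{i-1}+r_id_i,\quad d_{i+1}=d_i+au_i\quad(1\le i\le n).\tag{4}$$
For $i=n$ the last equation is the definition of $d_{n+1}$.

The initial slope $\kappa=P_{-1}(\tau_0=\infty)+2(e^{V(0)}-1)$ depends only on $(V(x))_{x\le0}$. From $-1$ the walk reaches $-\ell$ before $0$ with probability $1/\ell$, so
$$(1-e^{-M})/\ell\le\kappa\le1+a.$$

We need two consequences of (4). The first is immediate by induction.

**(A)** *As a function of any one of $\kappa,r_1,\dots,r_n$, the number $u_n=u_n(\kappa,\mathbf r)$ is affine with nonnegative coefficients.*

**(B)** $\displaystyle\quad \kappa\prod_{i=1}^n ar_i\le au_n\le(1+a)\prod_{i=1}^n a(r_i+b).$

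For the lower bound in (B), use $u_1\ge\kappa r_1$ and $u_i\ge r_id_i\ge ar_iu_{i-1}$ for $i\ge2$. For the upper bound, (A) allows us to take $\kappa=1+a$. Then $au_{i-1}\le d_i$ for all $i\ge1$, so
$$d_{i+1}=(1+ar_i)d_i+au_{i-1}\le a(r_i+b)d_i.$$
Multiply these inequalities and use $au_n\le d_{n+1}$.

A gap vector $\mathbf r$ with $|\mathbf r|=y$ has $\mathbb P$-probability $p^{n-1}(1-p)^{y-n}$, and $p/(1-p)=a/K$. Its annealed probability is therefore $w(\mathbf r)/W_y$, where
$$w(\mathbf r)=\Big(\frac aK\Big)^n\,\mathbb E\Big[\frac1{u_n(\kappa,\mathbf r)}\Big],\qquad W_y=\sum_{|\mathbf r|=y}w(\mathbf r),$$
and the expectation is over $\kappa$ only.

### Step 2. The growth rate of $W_y$

Since $\mathbb E[1/\kappa]<\infty$, (B) gives, for each $n\ge1$ and $0<s<1$,
$$c\Big(\frac1K\sum_{r\ge1}\frac{s^r}{r+b}\Big)^n\le\sum_{\mathbf r\in\mathbb N^n}w(\mathbf r)s^{|\mathbf r|}\le C\Big(\frac1K\sum_{r\ge1}\frac{s^r}{r}\Big)^n.\tag{5}$$
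The series on the right equals $\log\frac1{1-s}$. The one on the left is smaller by at most $b\sum_r r^{-2}\le2b$. Summing over $n$, we see that $\sum_yW_ys^y$ converges if $\log\frac1{1-s}<K$ and diverges if $\log\frac1{1-s}\ge K+2b$. So its radius of convergence $z$ lies in $(0,1)$, and
$$e^K\le m\le e^{K+2b},\qquad\text{where } m:=\frac1{1-z}.\tag{6}$$

### Step 3. Lengthening one gap

Let $\mathbf r+\mathbf e_i$ be $\mathbf r$ with its $i$-th gap lengthened by one. By (A),
$$\frac{r_i}{r_i+1}\,w(\mathbf r)\le w(\mathbf r+\mathbf e_i)\le w(\mathbf r).\tag{7}$$
Put $S_y=\sum_{|\mathbf r|=y}w(\mathbf r)\sum_ir_i^2=yW_y\sigma_y$. Then
$$S_{y+1}-(y+1)W_{y+1}=\sum_{|\mathbf r|=y+1}\sum_ir_i(r_i-1)\,w(\mathbf r)=\sum_{|\mathbf r|=y}\sum_i(r_i+1)r_i\,w(\mathbf r+\mathbf e_i).\tag{8}$$
The second equality holds because terms with $r_i=1$ vanish, and in every other term the $i$-th gap can be shortened by one.

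By (7), the right side of (8) lies between $S_y$ and $S_y+yW_y$. In particular $S_{y+1}\ge S_y$. Rearranging and dividing by $S_{y+1}$ gives
$$\frac1{\sigma_{y+1}}\le1-\frac{S_y}{S_{y+1}}\le\frac1{\sigma_{y+1}}+\frac1{\sigma_y}.\tag{9}$$
Since $yW_y\le S_y\le y^2W_y$, the series $\sum_yS_ys^y$ also has radius of convergence $z=1-1/m$. By the ratio test,
$$\liminf\frac{S_y}{S_{y+1}}\le z\le\limsup\frac{S_y}{S_{y+1}}.$$
Hence (9) yields
$$\limsup\sigma_y\ge m,\qquad\liminf\sigma_y\le2m.\tag{10}$$

### Step 4. Conclusion

The lower bound in the Lemma gives $\limsup\sigma_y\le3/v^{\rm ann}$. In particular $\sigma_y$ is bounded.

Given $\mathbf r$, the annealed law of $(V(x))_{x\le0}$ has a density with respect to $\mathbb P$. By (A), this density is at most
$$\frac{u_n(1+a,\mathbf r)}{u_n(\kappa,\mathbf r)}\le\frac{1+a}\kappa\le C\Lambda.$$
As $\mathbb E\Lambda^3<\infty$, the boundary term in the Lemma satisfies
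$$\big\langle(2\ell+b)(r_1+\Lambda)\big\rangle_y\le C\langle r_1\rangle_y\le C\sqrt{y\sigma_y}=o(y).$$
Since $n\le y$, the Lemma therefore gives
$$\limsup\sigma_y\le\frac3{v^{\rm ann}}\le\liminf\sigma_y+2+3b.\tag{11}$$
Combining (6), (10) and (11),
$$e^K\le m\le\frac3{v^{\rm ann}}\le2m+2+3b\le4e^{K+2b}.$$
This is (2). The proof of Theorem 1, and hence of Kosygina's theorem, is complete. ∎

## 4. Complement: the exact prefactor

Nothing above depends on this section. It shows that the same method gives the asymptotics of $v^{\rm ann}$ itself, where [1] gives those of its logarithm. Let
$$H(b)=\sum_{r\ge1}\frac b{r(r+b)}.$$

**Theorem 2.** *Fix $M_0>0$. As $K\to\infty$ with $M\ge M_0$,*
$$v^{\rm ann}=3\,e^{-K-H(b)}\big(1+O(1/K)\big),$$
*where the implied constant depends only on $M_0$.*

*Proof.* We sharpen Steps 3 and 2 in turn.

**(i) We show that $3/v^{\rm ann}=m\,(1+O(e^{-K/3}))$.** For $i\ge2$ put $t=u_{i-1}/d_i\le1/a$. Then $u_i=d_i(r_i+t)$ and $d_{i+1}=ad_i(r_i+t+1/a)$. The number $u_n$ is a nonnegative combination of these two, with coefficients free of $r_i$. So, as a function of $r_i$, it is proportional to $r_i+t'$ for some $t'\in[0,b]$. Hence
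$$(r_i+1)r_i\,\frac{w(\mathbf r+\mathbf e_i)}{w(\mathbf r)}\le(r_i+1)r_i\,\frac{r_i+b}{r_i+1+b}\le r_i^2+b\qquad(i\ge2).$$
Using this in (8) replaces the last term of (9) by $\theta_y/\sigma_y$, where $\theta_y=\langle r_1+bn\rangle_y/y$. Thus
$$\liminf\sigma_y\le(1+\limsup\theta_y)\,m.$$

We saw that $\langle r_1\rangle_y=o(y)$. To bound $\langle n\rangle_y$, take $s=1-e^{-K/3}$ in (5), which gives
$$s^yW_y\langle2^n\rangle_y\le C\sum_{k\ge1}(2/3)^k.$$
The vector with a single gap shows, by (B), that $W_y\ge c/y$. Jensen's inequality now gives $\limsup\langle n\rangle_y/y\le\log_2(1/s)=O(e^{-K/3})$. Together with (6), (10) and (11), this proves (i).

**(ii) We show that $\log m=K+H(b)+O(1/K)$.** Put $\nu_s(r)=s^r/(r+b)$ and $F(s)=\sum_{r\ge1}\nu_s(r)$. By (5) and continuity, $F(z)\le K$.

For a matching lower bound, (4) gives $d_{i+1}\ge(1+ar_i)d_i$ for $i\ge1$, and $d_{i+1}+d_{i-1}=a(r_i+b)d_i$ for $i\ge2$. So $a(r_1+b)d_1/d_2\le2$, and for $i\ge2$,
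$$a(r_i+b)\frac{d_i}{d_{i+1}}=1+\frac{d_{i-1}}{d_{i+1}}\le J(r_{i-1},r_i),\qquad J(r,r'):=1+\frac1{a^2rr'}.$$
Multiply these bounds and use $d_{n+1}\le(1+a)u_n$. Viewing $J$ as the kernel of an operator on $L^2(\nu_s)$, we get
$$\sum_{\mathbf r\in\mathbb N^n}w(\mathbf r)s^{|\mathbf r|}\le\frac C{K^n}\sum_{\mathbf r\in\mathbb N^n}\prod_{i=1}^n\nu_s(r_i)\prod_{i=2}^nJ(r_{i-1},r_i)\le\frac C{K^n}F(s)\|J\|^{n-1}.$$
For $z<s<1$ the sum of the left side over $n$ diverges. Therefore
$$K^2\le\|J\|^2\le\sum_{r,r'}J(r,r')^2\nu_s(r)\nu_s(r')\le F(s)^2+2b^2+b^4.$$
Letting $s\downarrow z$ gives $F(z)=K+O(1/K)$. Finally, $1-z^r\le\min(1,r/m)\le\sqrt{r/m}$, so
$$\log m=\sum_{r\ge1}\frac{z^r}r=F(z)+\sum_{r\ge1}\frac{b\,z^r}{r(r+b)}=F(z)+H(b)+O(m^{-1/2}).$$
Since $m\ge e^K$, this proves (ii), and the theorem follows. ∎
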